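# A short proof that multilinear commutator words are strongly concise

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a multilinear commutator word takes fewer than $2^{\aleph_0}$ values in a profinite group, then its verbal subgroup is finite. We give a short, self-contained proof that uses only compactness and elementary commutator identities.

## 1. Introduction

A *multilinear commutator word* is either a single variable or a word $[u,v]$, where $u$ and $v$ are multilinear commutator words in disjoint sets of variables. For a profinite group $G$, we write $w(G)$ for the closed subgroup generated by the values of $w$.

**Theorem.** *Let $w$ be a multilinear commutator word and $G$ a profinite group. If $w$ takes only countably many values in $G$, or more generally fewer than $2^{\aleph_0}$ values, then $w(G)$ is finite.*

### Previous proofs

The countable case is the main theorem of Detomi, Morigi and Shumyatsky [4]. Their proof uses the Nikolov–Segal theorem on commutator width and two covering theorems from [3]. One of these contains Zelmanov's theorem that periodic profinite groups are locally finite.

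The version with $2^{\aleph_0}$ is due to Detomi, Klopsch and Shumyatsky [2, Theorem 1.1]. Theirs is the simplest earlier proof I know of, and it has two stages.

First they show that $w$ has finitely many values. They start from two combinatorial lemmas proved in earlier papers and induct over subsets of the variables. At each step they choose a transversal of an open subgroup and apply the cardinality hypothesis again to every tuple from it.

They then invoke Wilson's theorem [10] that a multilinear commutator word with finitely many values in an arbitrary group has finite verbal subgroup, or alternatively the theorem of [4] itself. Wilson's theorem is a substantial result. Its simplified proof, by Fernández-Alcober and Morigi [6], goes through a structure theorem for verbal subgroups of soluble groups, proved by a double induction on labelled trees.

### What is new

The contribution is a simpler proof, which uses none of the theorems above. It keeps track of the points near which the word map is constant, and has three steps.

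1. These points are dense (Lemma 1). This is the only use of the cardinality hypothesis.
2. If they are dense, they are all the points (Proposition 3). The proof is one induction on the number of non-identity entries of a tuple. It replaces the first stage of [2] and needs no transversals.
3. A locally constant word map has finite verbal subgroup (Proposition 4). Local constancy passes immediately from $[u,v]$ on $G$ to $u$ on $G/C_G(v(G))$, so a direct induction on the word works. This makes Wilson's theorem unnecessary, along with any reduction to soluble groups.

Since steps 2 and 3 need only density, the proof also gives a stronger statement, in which only one variable varies at a time (Section 3).

Several ingredients are known, and all are proved in full below. Lemma 1 is [2, Proposition 2.1]. Lemma 2 is a standard expansion; see [5, Section 2]. The two ways we use it correspond to the two combinatorial lemmas quoted in [2], and step 2 grew out of the argument there. Step 3 is a profinite form of the classical Schur–Baer property of these words [1, 9]. Its last part is the familiar counting proof of Schur's theorem; compare [7].

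## 2. The proof

We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}b^{-1}ab$. Let $G$ be a profinite group and $w$ a multilinear commutator word whose variables are $x_1,\dots,x_n$. The symbols $G^n$ and $N^n$ denote Cartesian powers. For $\mathbf g=(g_1,\dots,g_n)\in G^n$, let $\mathbf g[i\to x]$ be the tuple obtained by replacing $g_i$ with $x$.

Clearly $w(\mathbf g)=1$ if some entry of $\mathbf g$ is $1$. Hence $w(\mathbf g)$ lies in a normal subgroup whenever some entry of $\mathbf g$ does.

Call $\mathbf g$ **good** if $w$ is constant on a neighbourhood of $\mathbf g$. Equivalently, $w$ is constant on the coset $\mathbf gN^n$ for some open normal subgroup $N$ of $G$.

**Lemma 1.** *Let $f\colon X\to Y$ be a continuous map of profinite spaces with fewer than $2^{\aleph_0}$ values. Then every non-empty open subset of $X$ contains a non-empty open set on which $f$ is constant.*

*Proof.* Otherwise there is a non-empty clopen set $U$ such that $f$ takes at least two values on every non-empty clopen $V\subseteq U$. Separating two such values by a clopen subset of $Y$ splits $V$ into two non-empty clopen sets with disjoint images. Starting from $U$ and splitting repeatedly, we obtain an infinite binary tree of clopen sets. By compactness, each of its $2^{\aleph_0}$ branches has non-empty intersection. Different branches give different values of $f$, a contradiction. ∎

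**Lemma 2.** *Let $M$ be a normal subgroup of $G$, and let $\mathbf g\in G^n$, $x\in G$, $y\in M$ and $1\le i\le n$. Then*
$$w(\mathbf g[i\to xy])=w(\mathbf h)\,w(\mathbf g[i\to y]),$$
*where each entry of $\mathbf h$ is an $M$-conjugate of the corresponding entry of $\mathbf g[i\to x]$.*

*Proof.* We use induction on $n$; the case $n=1$ is trivial. For $n>1$, write $w=[u,v]$ or $w=[v,u]$ with $x_i$ occurring in $u$. Evaluate $u$ and $v$ on $n$-tuples by ignoring the entries they do not involve.

By induction, $u(\mathbf g[i\to xy])=ab$, where $b=u(\mathbf g[i\to y])\in M$ and $a=u(\mathbf h)$ for a tuple $\mathbf h$ of the required kind. We may take $\mathbf h$ to agree with $\mathbf g$ on the variables of $v$. Put $c=v(\mathbf g)$. The identities
$$[ab,c]=[a,c]^{b}\,[b,c],\qquad [c,ab]=[c,a]^{(b^c)}\,[c,b]$$
give $w(\mathbf g[i\to xy])=w(\mathbf h)^t\,w(\mathbf g[i\to y])$ with $t\in\{b,b^c\}\subseteq M$. Now conjugate every entry of $\mathbf h$ by $t$. ∎

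**Proposition 3.** *If the good tuples are dense in $G^n$, then every tuple is good.*

*Proof.* We first show:

$(*)$ *Replacing an entry of a good tuple by $1$ gives a good tuple.*

Suppose $w$ is constant on $\mathbf gN^n$. For $\mathbf a\in\mathbf gN^n$ and $y\in N$, Lemma 2 with $M=N$ gives
$$w(\mathbf a[i\to a_iy])=w(\mathbf h)\,w(\mathbf a[i\to y]).$$
Conjugation by $N$ preserves each coset of $N$, so both $\mathbf h$ and $\mathbf a[i\to a_iy]$ lie in $\mathbf gN^n$. Hence $w(\mathbf a[i\to y])=1$. Thus $w$ is constant on $\mathbf g[i\to1]N^n$, which proves $(*)$.

Now let $\mathbf g$ be any tuple, and put $I=\{i: g_i\ne1\}$ and $k=|I|$. We show that $\mathbf g$ is good by induction on $k$.

Let $Z$ be the compact set of tuples with fewer than $k$ non-identity entries. Each tuple in $Z$ has an entry $1$ and is good by induction, so $w=1$ on a neighbourhood of $Z$. By compactness, $w=1$ on $ZN^n$ for some open normal subgroup $N$. (If $k=0$, then $Z$ is empty and we take $N=G$.) In other words,
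$$w(\mathbf h)=1\quad\text{whenever fewer than $k$ entries of $\mathbf h$ lie outside $N$.}\tag{1}$$

For $\mathbf a\in\mathbf gN^n$, $i\in I$ and $x\in N$, Lemma 2 with $M=G$ gives
$$w(\mathbf a[i\to xa_i])=w(\mathbf h)\,w(\mathbf a),$$
where $h_j\in N$ for $j=i$ and for all $j\notin I$. By (1), $w(\mathbf h)=1$. So on the coset $\mathbf gN^n$, the value of $w$ does not depend on the entries indexed by $I$.

By density, this coset contains a good tuple. Replace its entries outside $I$ by $1$. By $(*)$, the result is a good tuple $\mathbf g'\in\mathbf gN^n$, and it agrees with $\mathbf g$ outside $I$. Therefore $w(\mathbf g\mathbf z)=w(\mathbf g'\mathbf z)$ for all $\mathbf z\in N^n$. Since $\mathbf g'$ is good, so is $\mathbf g$. ∎

**Proposition 4.** *If $w$ is locally constant on $G^n$, then $w(G)$ is finite.*

*Proof.* We use induction on $n$, for all profinite groups at once. By compactness, there is an open normal subgroup $N$ such that $w$ is constant on every coset of $N^n$. If $n=1$, then $N=1$ and $G$ is finite.

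Otherwise write $w=[u,v]$, and consider the normal subgroups $A=u(G)$ and $B=v(G)$. In any group,
$$[a,b]=[a',b]\iff a'a^{-1}\text{ commutes with }b,\tag{2}$$
and likewise in the second argument.

Let $a$ and $a'$ be values of $u$ at tuples congruent modulo $N$. Since $u$ and $v$ have disjoint variables, $[a,b]=[a',b]$ for every value $b$ of $v$. By (2), $a'a^{-1}\in C_G(B)$. So the word map of $u$ on the profinite group $G/C_G(B)$ is locally constant. By induction, $A/C_A(B)$ is finite, of order $m$ say. Symmetrically, $B/C_B(A)$ is finite. By (2) again, the set
$$S=\{[a,b]:a\in A,\ b\in B\}$$
is finite. It is closed under conjugation and contains all values of $w$.

Let $s=[a,b]$ with $a\in A$ and $b\in B$. Since $s\in A$, the power $s^m$ commutes with $b$. Using $ss^b=[a,b^2]$, we get
$$s^{m+1}=s\,(s^b)^m=[a,b^2]\,(s^b)^{m-1},\tag{3}$$
which is a product of only $m$ elements of $S$.

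In a product of more than $m|S|$ elements of $S$, some factor $s$ occurs at least $m+1$ times. Move these occurrences to the front, leftmost first, using $ts=st^s$. This does not change the number of factors, and (3) then shortens the product.

So every product of elements of $S$ equals one with at most $m|S|$ factors. These products form a finite submonoid of $G$, hence a finite subgroup. This subgroup is closed, so it contains $w(G)$. ∎

**Proof of the Theorem.** By Lemma 1 applied to $w\colon G^n\to G$, the good tuples are dense. By Proposition 3, $w$ is locally constant. By Proposition 4, $w(G)$ is finite. ∎

## 3. A strengthening

It is enough to assume the cardinality bound in each variable separately. For $w=[x_1,x_2]$, the following statement recovers Shalev's result [8] that a profinite group with finite conjugacy classes has finite derived subgroup.

**Corollary 5.** *Suppose that for every $i$ and every $\mathbf g\in G^n$, the map $x\mapsto w(\mathbf g[i\to x])$ takes fewer than $2^{\aleph_0}$ values on $G$. Then $w(G)$ is finite.*

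*Proof.* Suppose $w(G)$ is infinite. Choose open normal subgroups $N_k$ with $|w(G/N_k)|\ge k$ for $k=1,2,\dots$. The quotient $G/\bigcap_kN_k$ inherits the hypothesis and still has infinite verbal subgroup. So we may assume that $G$ has only countably many clopen subsets.

Call a product $U=U_1\times\dots\times U_n$ of non-empty clopen sets a *box*. Fix a box $U$ and an index $i$. For each non-empty clopen $V\subseteq U_i$, let $F_V\subseteq\prod_{j\ne i}U_j$ consist of those choices of the other entries for which $w$ is constant as the $i$th entry ranges over $V$.

The countably many sets $F_V$ are closed, and by Lemma 1 they cover $\prod_{j\ne i}U_j$. By the Baire category theorem, one of them has non-empty interior. Thus $U$ contains a box on which $w$ does not depend on the $i$th entry.

Doing this for $i=1,\dots,n$ in turn, we find inside any box a box on which $w$ is constant. So the good tuples are dense. By Propositions 3 and 4, $w(G)$ is finite, a contradiction. ∎

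## References

[1] R. Baer, *Endlichkeitskriterien für Kommutatorgruppen*, Math. Ann. 124 (1952), 161–177.

[2] E. Detomi, B. Klopsch and P. Shumyatsky, *Strong conciseness in profinite groups*, J. London Math. Soc. (2) 102 (2020), 977–993; arXiv:1907.01344.

[3] E. Detomi, M. Morigi and P. Shumyatsky, *On countable coverings of word values in profinite groups*, J. Pure Appl. Algebra 219 (2015), 1020–1030; arXiv:1309.0636.

[4] E. Detomi, M. Morigi and P. Shumyatsky, *On conciseness of words in profinite groups*, J. Pure Appl. Algebra 220 (2016), 3010–3015; arXiv:1507.03362.

[5] E. Detomi, M. Morigi and P. Shumyatsky, *On profinite groups with commutators covered by countably many cosets*, J. Algebra 508 (2018), 431–444; arXiv:1711.04859.

[6] G. A. Fernández-Alcober and M. Morigi, *Outer commutator words are uniformly concise*, J. London Math. Soc. (2) 82 (2010), 581–595; arXiv:0911.3048.

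[7] M. Rosenlicht, *On a result of Baer*, Proc. Amer. Math. Soc. 13 (1962), 99–101.

[8] A. Shalev, *Profinite groups with restricted centralizers*, Proc. Amer. Math. Soc. 122 (1994), 1279–1284.

[9] R. F. Turner-Smith, *Marginal subgroup properties for outer commutator words*, Proc. London Math. Soc. (3) 14 (1964), 321–341.

[10] J. C. R. Wilson, *On outer-commutator words*, Canad. J. Math. 26 (1974), 608–620.
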